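# Total correlations of the diagonal ensemble: a converse to the ergodic bound and an exact law at strong disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The total correlations of the diagonal ensemble were proposed as a probe of many-body localization. They are known to be logarithmic in ergodic systems, while their extensivity in non-ergodic ones has rested on numerics. We prove a converse to the ergodic bound for the Heisenberg chain in arbitrary bounded fields. Averaged over product initial states, the total correlations are extensive if and only if the Fock-space dimension of the eigenstates stays below one. In particular, any permanent memory of the initial spins makes them extensive. This requires no hypothesis on localization or level statistics. At strong disorder $h$ we determine their density to be $\kappa J/h$, with $\kappa=(\pi/\ln2)[\ln(1+\sqrt2)+3/2-\sqrt2]$. This law holds unconditionally for the interacting chain at each fixed length, and for the XX chain uniformly in the length. For the interacting chain with random bonds it holds uniformly in the length under the assumption of limited level attraction.

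---

Disorder can stop a quantum particle from diffusing [1], and it has been argued that this survives interactions in the form of many-body localization (MBL) [2]. For spin chains with weak spin-flip terms and generic bounded disorder, proofs of MBL are available under an assumption on level spacings called limited level attraction [3–5]. For the random-field Heisenberg chain the existence of the phase remains open.

Goold *et al.* [6] proposed to diagnose ergodicity breaking through the total correlations $T$ of the time-averaged state. They showed that $T\le\frac12\log_2N+O(1)$ if a chain of $N$ spins explores a constant fraction of its Hilbert space. For $N\le16$ they found numerically that $T\propto Nh^{-0.9}$ at strong disorder. Pietracaprina, Gogolin and Goold [7] extended the bound to Rényi entropies and the numerics to further models.

The implication proved in these works runs in one direction only. The quantity $T$ is a difference of two entropies, and it vanishes both for a frozen product state and for the maximally mixed state. A non-ergodic system might therefore have small $T$ as well. We know of no earlier proof that excludes this, and of no derivation of the coefficient at strong disorder.

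In this work we supply both. The converse rests on the observation that a stationary state can sustain a magnetization gradient only by being correlated. The strong-disorder law follows from reducing the diagonal entropy to two-site quantities.

***Total correlations.*** Entropies are in bits. For a state $\rho$ of $N$ spins, let $\rho^\otimes$ be the product of its one-site marginals $\rho_i$. The total correlations are [8]

$$T(\rho)=\sum_iS(\rho_i)-S(\rho)=S(\rho\|\rho^\otimes).$$

If every site lies in at most $k$ members of a family of blocks $B$, then

$$\sum_BT(\rho_B)\le k\,T(\rho).\tag{1}$$

To see this, write $T(\rho)$ as the sum over $j$ of the mutual information between site $j$ and the sites preceding it. Do the same inside each block, and use that discarding sites cannot increase mutual information.

We write $b(u)$ for the entropy of a spin with polarization $u$. Its power series gives

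$$u^2/(2\ln2)\le1-b(u)\le u^2.\tag{2}$$

***The diagonal ensemble, Fock-space dimension and memory.*** We consider a ring of even length $N\ge6$ with Pauli matrices $X_i,Y_i,Z_i$ and Hamiltonian

$$H=\sum_{i=1}^N\big[J_i(X_iX_{i+1}+Y_iY_{i+1})+K_iZ_iZ_{i+1}+h_iZ_i\big],\tag{3}$$

where $|J_i|,|K_i|\le1$ and $|h_i|\le h$. The model of Ref. [6] has $J_i=K_i=1$. An open chain has $J_N=K_N=0$.

We work at half filling, in a sector of dimension $d$ with spin configurations $|\sigma\rangle$ and an orthonormal eigenbasis $|n\rangle$. Let $P$ be the map that deletes off-diagonal elements in this eigenbasis. For simple spectrum it is the infinite-time average. The diagonal ensemble of $\sigma$ is $\omega=P(|\sigma\rangle\langle\sigma|)$. Its marginals are diagonal, with polarizations $m_i=\langle\sigma|P(Z_i)|\sigma\rangle$.

An overline denotes the uniform average over $\sigma$ or over $n$. We study

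$$t=\frac{\overline{T(\omega)}}N,\qquad D=\frac{\overline{S(\omega)}}N,\qquad q=\frac1N\sum_i\overline{\sigma_im_i}.$$

Put $p_n(\sigma)=|\langle\sigma|n\rangle|^2$ and $z_i=\langle n|Z_i|n\rangle$. Exchanging the sums over $\sigma$ and $n$ gives

$$ND=\overline{S(p_n)},\qquad Nq=\sum_i\overline{z_i^2}.\tag{4}$$

Thus $D$ is the Fock-space information dimension of the eigenstates, studied numerically in Refs. [9,10]. The number $q$ is the infinite-time spin autocorrelation. The ergodicity condition of Ref. [6] corresponds to $1-D=O(N^{-1}\log N)$.

***Scaling of the total correlations.*** Our first result holds for each field configuration.

**Theorem 1.** *Let $J_i=J\neq0$ on every bond of the ring. Then*

$$\frac{10^{-4}J^2}{(h+4)^2}\,(1-D)^{5/3}\;\le\;t\;\le\;1-D,\qquad q\le2\ln2\,(1-D).\tag{5}$$

The new content is the first inequality. The second is the estimate behind Ref. [6], and the third is a subadditivity bound of the kind used in Ref. [11].

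*Proof.* Let $\mu=N^{-1}\sum_i\overline{m_i^2}$. The definition of $T$ and Eq. (2) give

$$t\le1-D\le t+\mu.\tag{6}$$

Also $S(p_n)\le\sum_ib(z_i)$, which with Eqs. (2) and (4) gives the bound on $q$. It remains to bound $\mu$ in terms of $t$. We treat short and long wavelengths separately.

*Short wavelengths.* On the bond $(i,i+1)$ define

$$s_x=\tfrac12(X_iX_{i+1}+Y_iY_{i+1}),\quad s_y=\tfrac12(Y_iX_{i+1}-X_iY_{i+1}),\quad s_z=\tfrac12(Z_i-Z_{i+1}).$$

These act as Pauli matrices on antiparallel spins and vanish on parallel ones. With $\delta_i=h_i-h_{i+1}$,

$$A:=\mathrm i[H,s_y]=-4J_is_z+2\delta_is_x+A'.$$

Here $A'$ comes from the two adjacent bonds, and $\|A'\|\le12$. Every term of $A'$ flips site $i$ or site $i+1$, so $A'$ has zero diagonal in the configuration basis.

Stationarity gives $\operatorname{tr}\omega A=0$. Since $\omega^\otimes$ is diagonal, $\operatorname{tr}\omega^\otimes A=-2J_i(m_i-m_{i+1})$. The operator $A$ acts on $B=\{i-1,\dots,i+2\}$ and has norm at most $16+2|\delta_i|$. Hence

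$$\|\omega_B-\omega_B^\otimes\|_1\ge\frac{|J_i|\,|m_i-m_{i+1}|}{8+|\delta_i|}.$$

As in Ref. [12], we convert this into correlations by Pinsker's inequality, $T(\omega_B)\ge\|\omega_B-\omega_B^\otimes\|_1^2/(2\ln2)$. Using Eq. (1) with $k=4$ and $8\ln2<6$, we obtain

$$T(\omega)\ge\frac16\sum_i\frac{J_i^2\,(m_i-m_{i+1})^2}{(8+|\delta_i|)^2}.\tag{7}$$

This holds for every state that commutes with $H$ and with the total magnetization. For $\Gamma=N^{-1}\sum_i\overline{(m_i-m_{i+1})^2}$ it gives

$$t\ge\frac{J^2\,\Gamma}{24(h+4)^2}.\tag{8}$$

*Long wavelengths.* Take $4\le\ell\le N$ and the block $B=\{i,\dots,i+\ell-1\}$. Set

$$a_i=\frac1\ell\sum_{j\in B}m_j,\qquad \alpha=\frac1N\sum_i\overline{a_i^2},\qquad \xi=\frac1{\sqrt\ell}\sum_{j\in B}(Z_j-m_j).$$

In the product state, $\langle\xi^2\rangle_{\omega^\otimes}=1-\ell^{-1}\sum_{j\in B}m_j^2$ and $\langle\xi^4\rangle_{\omega^\otimes}\le8$. In the diagonal ensemble,

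$$\langle\xi^2\rangle_\omega=\ell^{-1}\Big\langle\Big(\sum_{j\in B}Z_j\Big)^2\Big\rangle_\omega-\ell a_i^2.$$

The average of $\omega$ over $\sigma$ is the uniform state at half filling, in which distinct spins are negatively correlated. The first term on the right therefore averages to at most one.

For $y\ge0$, the Gibbs variational principle and $e^{-x}\le1-x+x^2/2$ give

$$\ln2\;T(\omega_B)\ge-y\langle\xi^2\rangle_\omega-\ln\langle e^{-y\xi^2}\rangle_{\omega^\otimes}\ge y\big(\langle\xi^2\rangle_{\omega^\otimes}-\langle\xi^2\rangle_\omega\big)-4y^2.$$

Average over $\sigma$ and $i$, and use Eq. (1) with $k=\ell$. The result is $\ell t\ge y(\ell\alpha-\mu)-4y^2$. Optimizing $y$ yields

$$\alpha\le\mu/\ell+4\sqrt{t/\ell}.\tag{9}$$

*Combining the scales.* The last step follows the pattern of Nash's inequality [13]. Writing $m_i-a_i$ as a sum of nearest-neighbor differences gives $\sqrt\mu\le\sqrt\alpha+\frac\ell2\sqrt\Gamma$. With Eq. (9) and $\ell\ge4$,

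$$\sqrt\mu\le4(t/\ell)^{1/4}+\ell\sqrt\Gamma.\tag{10}$$

This also holds for $\ell>N$, because averaging over the whole ring gives $a_i=0$ and hence $\sqrt\mu\le\frac N2\sqrt\Gamma$.

For $\mu>0$ choose $\ell=\lceil4\mu^{-1/3}\rceil\le5\mu^{-1/3}$. One term on the right of Eq. (10) is at least $\sqrt\mu/2$. Hence $t\ge\mu^{5/3}/1024$ or $\Gamma\ge\mu^{5/3}/100$. By Eq. (8), in either case

$$t\ge\frac{J^2\mu^{5/3}}{2400(h+4)^2}.$$

By Eq. (6), one of $t$ and $\mu$ is at least $(1-D)/2$. Since $2400\cdot2^{5/3}<10^4$, Eq. (5) follows. ∎

***The model at strong disorder.*** Now let the fields be independent and uniform on $[-h,h]$. The couplings may be fixed, or random and independent of the fields. The spectrum is almost surely simple, because the discriminant is a nonzero polynomial in the fields. We write $\mathbb E$ for the disorder average and put

$$\lambda=\frac1{(N-1)h}\sum_i\mathbb E|J_i|.$$

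For a uniform ring, $\lambda=\frac N{N-1}|J|/h$.

The error in our law depends on how much local time averages feel distant spins. Such time averages were introduced as integrals of motion in Ref. [14]. Let $H_\Lambda$ consist of the terms of $H$ inside the window $\Lambda=\{i-r,\dots,i+r+1\}$. Let $P_i$ be the time average under $H_\Lambda$. Define

$$\Delta_r=\frac1N\sum_i\sum_O\mathbb E\,\|P(O)-P_i(O)\|_2,\qquad\|A\|_2^2=\overline{\langle\sigma|A^\dagger A|\sigma\rangle}.$$

The operator $O$ runs over $Z_i$, $Z_{i+1}$, $Z_iZ_{i+1}$, $s_x$ and $s_y$. Together with the identity, these span the magnetization-conserving operators on the bond.

**Theorem 2.** *Let*

$$\kappa=\frac\pi{\ln2}\Big[\ln(1+\sqrt2)+\frac32-\sqrt2\Big]\approx4.38.$$

*For each $r\ge2$ there is a constant $C_r$ such that, for all $h\ge2$ and $N\ge2r+4$,*

$$|\mathbb Et-\kappa\lambda|+\Big|\mathbb ED-\frac{\pi\lambda}{2\ln2}\Big|+|1-\mathbb Eq-\pi\lambda|\le C_r\,(h^{-5/4}+\Delta_r)\log h.\tag{11}$$

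*For each fixed $N$, the left side is at most $C_Nh^{-5/4}\log h$.*

To obtain a bound uniform in $N$ we must control $\Delta_r$. Call the model *localized* if there are constants $k,C$ with the following property for all large $h$ and all $N$. There is a unitary $U$ mapping spin configurations to eigenvectors of $H$. For each interval $I$ of at most $2k+2$ sites, with probability at least $1-Ch^{-3}$, every $O$ supported in $I$ has both $UOU^\dagger$ and $U^\dagger OU$ within $Ch^{-3}\|O\|$ of operators supported within distance $k$ of $I$.

**Theorem 3.** *For large $h$, the left side of Eq. (11) is $O(h^{-5/4}\log h)$ uniformly in $N$ in each of the following cases.*

*(a) The XX chain, $K_i=0$, with no further assumption.*

*(b) Any localized model of the form (3).*

*(c) The open interacting chain with $J_i$ independent and uniform on $[0,1]$ and $K_i=\zeta J_i$, $|\zeta|\le1$, provided it satisfies limited level attraction as stated in Appendix C. Here $\lambda=1/(2h)$.*

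Both theorems are proved in the Appendix.

***Results and discussion.*** By Theorem 1, at any fixed disorder strength, $t\to0$ if and only if $D\to1$. By Jensen's inequality the same holds after averaging over disorder. Logarithmic total correlations imply

$$\overline{S(\omega)}\ge N-O\big(N^{2/5}\log^{3/5}N\big),\qquad q=O\big((N^{-1}\log N)^{3/5}\big).$$

This is a converse to the bound of Ref. [6] at the level of the entropy density. We do not recover the constant Hilbert-space fraction used there.

Subextensive total correlations also imply local thermalization. For a block $B$ of $k$ sites, the relative entropy of $\omega_B$ to the maximally mixed state is $T(\omega_B)+\sum_{j\in B}[1-b(m_j)]$. Equation (1) and Pinsker's inequality then give

$$\frac1N\sum_B\overline{\|\omega_B-2^{-k}\mathbb 1\|_1^2}\le2\ln2\;k\,(1-D),$$

where the sum runs over the $N$ intervals of length $k$.

In the other direction, Eq. (5) shows that $\overline T\ge cJ^2Nq^{5/3}/(h+4)^2$ with a universal $c>0$. Linear growth is thus present wherever spin memory is. This agrees with the order of the two thresholds reported in Ref. [6], where linear growth sets in first. A region with linear growth and no memory would be exactly one with $D<1$ and $q=0$ in the limit. We neither establish nor exclude such a region.

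Theorem 2 fixes the decay exponent, fitted in Ref. [6] as about $-0.9$, to be $-1$, and it supplies the coefficient. The coefficient does not depend on the Ising couplings, which only shift the positions of two-site resonances. It is halved if Eq. (3) is written with spin-½ operators. Two-site resonances are a familiar tool at strong disorder [15]. What is new here is the resulting constant and an error bound uniform in the length.

Theorem 3(a) also corrects the free-fermion calculation in the appendix of Ref. [6]. That calculation evaluates $S(\omega)$ from the correlation matrix, but $\omega$ is not Gaussian. On a resonant pair the Gaussian formula gives twice the true entropy, which would replace $\kappa$ by $\kappa-\pi/(2\ln2)\approx2.12$.

***Conclusions.*** In the Heisenberg chain, extensive total correlations are equivalent to a Fock-space dimension below one, and they follow from any permanent spin memory. At strong disorder their density obeys an explicit law. For the interacting chain at fixed $h$ and $N\to\infty$, that law remains conditional on localization. Theorem 1 shows why: an unconditional proof of extensivity there would itself prove ergodicity breaking. The position of the peak observed in Ref. [6] is not determined by our results.

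## Appendix

Throughout, $R=h^{1/4}$, and constants may depend on $r$ but not on $N$ or $h$. We may assume that $h$ is large, since bounded $h$ is covered by enlarging $C_r$. In Appendix A we condition on the couplings.

### A. Total correlations from resonant pairs

*Reduction to two sites.* Call bond $j$ resonant if $|\delta_j|\le R$. A resonant bond whose two neighboring bonds are not resonant forms a two-site block. Every other site is a block by itself.

Let $\rho_{n,B}$ be the reduced state of $|n\rangle$ on a block, and $p_{n,B}$ its diagonal. Then

$$0\le\sum_BS(p_{n,B})-S(p_n)\le\sum_BS(\rho_{n,B}).\tag{12}$$

The middle expression is the total correlation among the blocks after dephasing in the configuration basis. Local dephasing cannot increase it, and before dephasing it equals the right side. This is the superadditivity of coherence [16].

By Eqs. (4) and (12), the quantities $Nt$, $ND$ and $N(1-q)$ are sums over blocks of

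$$\sum_{j\in B}\overline{b(m_j)}-\overline{S(p_{n,B})},\qquad\overline{S(p_{n,B})},\qquad\sum_{j\in B}\overline{1-z_j^2},\tag{13}$$

respectively, up to an error of at most $\sum_B\overline{S(\rho_{n,B})}$. We assign these terms, including the error term, to the left site $i$ of each block.

Next we replace $H$ by the window Hamiltonian at $i$. Let $|a\rangle$ run over the half-filled products of a window eigenvector and an outside configuration. The distribution $|\langle n|a\rangle|^2/d$ has uniform marginals, and

$$\frac1d\sum_{n,a}|\langle n|a\rangle|^2\big(\langle n|O|n\rangle-\langle a|O|a\rangle\big)^2=\|P(O)-P_i(O)\|_2^2.$$

The mean-square change of $m_j$ is likewise at most $\|P(Z_j)-P_i(Z_j)\|_2^2$. In dimension at most four, Fannes' inequality gives

$$|S(\rho)-S(\rho')|\le C\big(\|\rho-\rho'\|_1+h^{-2}\big)\log h.\tag{14}$$

The replacement therefore costs at most $C(\Delta_r+h^{-2})\log h$ per site in expectation.

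*Eigenvectors of a window.* Write $H_\Lambda=H_{\rm d}+\sum_jV_j$, where $H_{\rm d}$ is diagonal and $V_j=2J_js_x$ acts on bond $j$. All gaps below are taken within a magnetization sector.

We use one Schrieffer–Wolff step. If $H_\Lambda=H_0+V$ and an anti-Hermitian $G$ solves $[G,H_0]=-V$, then

$$e^GH_\Lambda e^{-G}=H_0+W,\qquad W=\int_0^1x\,e^{xG}[G,V]e^{-xG}\,dx,$$

so $\|W\|\le\|G\|\|V\|$. Suppose $H_0$ has minimal gap $g\ge4\|W\|$. Then $H_\Lambda$ has gap at least $g/2$, and its eigenvectors lie within

$$\varepsilon\le C\big(\|G\|+\|W\|/g\big)\tag{15}$$

of those of $H_0$, up to phases.

The field energies of two configurations in one sector differ by $2\sum_xc_xh_x$, where $c_x\in\{0,\pm1\}$, $c\ne0$ and $\sum_xc_x=0$. Each of these finitely many linear forms has density at most $C/h$. Two forms that are not equal up to sign have joint density at most $C/h^2$. Define the following events.

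- $\mathcal G_\emptyset$: no bond in $\Lambda$ is resonant, and $H_{\rm d}$ has minimal gap $g\ge C_1/R$, with $C_1$ a large constant.
- $\mathcal G_j$: bond $j$ is resonant, every form other than $\pm\delta_j$ has modulus at least $R^2$, and $g_j\ge1/R$.

Here $g_j$ is the minimum over the neighboring spins of $|\tilde\delta_j|$, where

$$\tilde\delta_j=\delta_j+K_{j-1}\sigma_{j-1}-K_{j+1}\sigma_{j+2}$$

and spins outside $\Lambda$ are omitted. The probability that none of these events occurs is at most

$$C\big[(Rh)^{-1}+R^3h^{-2}\big]\le Ch^{-5/4}.\tag{16}$$

On $\mathcal G_\emptyset$, take $H_0=H_{\rm d}$. The energy denominators of $V_j$ are $\pm2\delta_j+O(1)$. Hence $\|G\|$ and $\|W\|$ are at most $C\sum_j|\delta_j|^{-1}\le C/R$. Equation (15) gives

$$\varepsilon\le C\sum_j|\delta_j|^{-1}+\frac C{Rg}.$$

Integrating against the density bound $C/h$,

$$\mathbb E[\varepsilon^2;\mathcal G_\emptyset]\le\frac C{Rh}=Ch^{-5/4}.\tag{17}$$

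On $\mathcal G_j$, take $H_0=H_{\rm d}+V_j$. It splits into classes of one or two configurations related by exchanging the spins of bond $j$. The eigenvalues of a class lie within a constant of the field energies of its members. Different classes are therefore separated by at least $R^2$, while the gap inside a class is at least $2g_j$.

The remaining hopping has no matrix elements inside a class, so $\|G\|$ and $\|W\|$ are at most $CR^{-2}$. Thus $\varepsilon\le CR^{-2}(1+1/g_j)$, and

$$\mathbb E[\varepsilon;\mathcal G_j]\le\frac{C(R+\log R)}{R^2h}\le Ch^{-5/4}.\tag{18}$$

On each of these events, $H_\Lambda$ has gap at least $1/R$.

*Evaluation.* All terms in Eq. (13) are bounded, so the exceptional event (16) contributes $O(h^{-5/4})$.

On $\mathcal G_\emptyset$, site $i$ is a block by itself. Each window eigenvector has weight at most $\varepsilon^2$ outside one configuration, so $1-|z_i|$ and $1-|m_i|$ are $O(\varepsilon^2)$. By Eqs. (14) and (17), this event contributes $O(h^{-5/4}\log h)$.

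On $\mathcal G_j$, Eqs. (14) and (18) let us use the eigenvectors of $H_0$ at the same cost. For these the error term in Eq. (12) vanishes. The terms (13) assigned to $i$ also vanish, unless $j=i$ and the two spins are antiparallel. At half filling, a fraction $N/[2(N-1)]$ of configurations is antiparallel on a given bond.

The remaining two-level Hamiltonian is $\tilde\delta_is_z+2J_is_x$. It contributes nothing if $J_i=0$. Otherwise put $x=\tilde\delta_i/(2|J_i|)$ and $u=x/\sqrt{1+x^2}$. The eigenvectors have polarizations $\pm u$, and the time-averaged polarizations are $\pm u^2$. The three terms (13) become

$$2b(u^2)-b(u),\qquad b(u),\qquad2(1-u^2).$$

Each of these functions $f(x)$ is even and is bounded by $C\log(2+|x|)/(1+x^2)$.

By Eq. (16), we may replace $\mathcal G_i$ by the event $|\delta_i|\le R$. There the density of $\delta_i$ is $1/(2h)+O(R/h^2)$. Extending the integral to the whole line costs $O(\log h/(Rh))$ and removes the shift between $\delta_i$ and $\tilde\delta_i$. The contribution of site $i$ is therefore

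$$\frac N{N-1}\,\frac{|J_i|}h\int_0^\infty f(x)\,dx+O(h^{-5/4}\log h).$$

Since $b'(u)=-\operatorname{artanh}u/\ln2$, integration by parts gives

$$\ln2\int_0^\infty b(u)\,dx=\int_0^\infty\frac{x\operatorname{arsinh}x}{(1+x^2)^{3/2}}\,dx=\frac\pi2,$$

$$\ln2\int_0^\infty b(u^2)\,dx=\int_0^\infty\frac{x^2\ln(1+2x^2)}{(1+x^2)^2}\,dx=\frac\pi2\Big[\ln(1+\sqrt2)+2-\sqrt2\Big].$$

The second integral equals $F(1)+F'(1)/2$, where

$$F(\beta)=\int_0^\infty\frac{\ln(1+2x^2)}{\beta^2+x^2}\,dx=\frac\pi\beta\ln(1+\sqrt2\beta).$$

Finally, $\int_0^\infty2(1-u^2)\,dx=\pi$. Summing over $i$ proves Eq. (11).

For fixed $N$, take the whole ring as the window. The estimates are unchanged, with constants depending on $N$, and no replacement error arises. This proves Theorem 2. ∎

For Theorem 3 it suffices to show $\Delta_r\le Ch^{-5/4}$ for one $r$, since the finitely many lengths $N<2r+4$ are covered by the fixed-$N$ bound. By Eq. (16), we may work on the event that $H_\Lambda$ has gap at least $1/R$.

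### B. The non-interacting chain

Take $r=2$ and apply a Jordan–Wigner transformation with the cut outside $\Lambda$. At half filling, $H$ becomes the second quantization of a one-particle Anderson matrix, with real eigenvectors $\phi_k$. Let $\psi_a$ be the eigenvectors of its restriction to $\Lambda$.

The fractional-moment method [17], with exponent $1/2$, gives for large $h$ and uniformly in $N$

$$\mathbb E\sum_k|\phi_k(x)\phi_k(y)|\le C(C/h)^{\operatorname{dist}(x,y)/2}.\tag{19}$$

Put $w_k=\sum_{x\notin\Lambda}|\phi_k(x)|$. The restriction of $\phi_k$ solves the window eigenvalue equation with error at most $2w_k$. The gap then implies that $\phi_k$ is within $e_k=8Rw_k$ of $\pm\psi_{a(k)}$ for some $a(k)$.

Let $v_k$ be the norm of $\phi_k$ on $\{i,i+1\}$, and put $\eta=\sum_kv_ke_k$. By Eq. (19),

$$\mathbb E\eta\le CRh^{-3/2}=Ch^{-5/4}.$$

Match $k$ with $a(k)$ whenever $e_k\le v_k/2$. This matching is injective, since two orthonormal vectors cannot both lie within $1/2$ of $\pm\psi_a$. The unmatched $k$ satisfy $\sum v_k^2\le2\eta$.

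Let $o$ be a one-particle operator on $\{i,i+1\}$ with $\|o\|\le1$. For matched indices, its expectations in $\phi_k$ and $\psi_{a(k)}$ differ by at most $3v_ke_k$. Each of the two bases has total weight $2$ on these sites, so the unmatched $\psi_a$ have weight at most $5\eta$ there. Adding the matched part and the two unmatched parts gives

$$\Big\|\sum_k\langle\phi_k,o\phi_k\rangle\,\phi_k\phi_k^T-\sum_a\langle\psi_a,o\psi_a\rangle\,\psi_a\psi_a^T\Big\|_1\le12\eta.$$

The many-body eigenvectors are Slater determinants. Hence, for the second quantization $O$ of $o$, the operators $P(O)$ and $P_i(O)$ are the second quantizations of these two sums. The operator norm of a second quantization is at most the one-particle trace norm, so $\|P(O)-P_i(O)\|\le12\eta$.

This covers $Z_i$, $Z_{i+1}$, $s_x$ and $s_y$. For $Z_iZ_{i+1}$, write $c_i$ for the fermion operators and $n_i=c_i^\dagger c_i$. Wick's rule gives

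$$P(n_in_{i+1})=P(n_i)P(n_{i+1})-P(c_i^\dagger c_{i+1})P(c_{i+1}^\dagger c_i),$$

and the same identity holds for $P_i$. Thus $\Delta_2\le Ch^{-5/4}$, which proves Theorem 3(a). ∎

### C. The interacting chain

*Localization controls $\Delta_r$.* Here $P$ acts on the full Hilbert space. Let $I_1$ and $I_2$ be the $k$- and $2k$-neighborhoods of $I_0=\{i,i+1\}$. Take $r=2k+1$, so that $I_2$ avoids the end sites of $\Lambda$. We work on the localization events for $I_0$ and $I_1$.

For $S\subseteq I_1$, let $\tau_S=U\big(\prod_{x\in S}Z_x\big)U^\dagger$. The operator $P(O)$ is obtained by taking the diagonal of $U^\dagger OU$ and conjugating back. Up to $O(h^{-3})$, the operator $U^\dagger OU$ is supported in $I_1$. Therefore

$$P(O)=2^{-|I_1|}\sum_S\tau_SO\tau_S+O(h^{-3}).\tag{20}$$

Moreover, $P(O)$ and each $\tau_S$ are within $O(h^{-3})$ of operators supported in $I_2$.

Let $A$ be any one of these operators. It commutes with $H$ and with the magnetization. Let $\tilde A$ be its normalized partial trace onto $I_2$. Then $\|A-\tilde A\|=O(h^{-3})$, and $\tilde A$ conserves magnetization.

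Let $\Pi$ be the normalized partial trace onto $\Lambda$, and let $H'$ be the sum of the terms of $H$ that meet $\Lambda$. Terms outside $\Lambda$ drop out of $\Pi[H,A]$, so $\Pi[H',A]=0$. Hence

$$[H_\Lambda,\tilde A]=\Pi[H',\tilde A]=\Pi[H',\tilde A-A]=O(h^{-2}).$$

Dividing by the gap, $A$ is within $O(h^{-7/4})$ of an operator $F_A$ on $\Lambda$ that is diagonal in the window eigenbasis.

For $A=\tau_S$ we have $F_A^2=1+O(h^{-7/4})$ and $P_i(F_AOF_A)=F_A^2P_i(O)$. Applying $P_i$ to Eq. (20) thus gives

$$P_i(P(O))=P_i(O)+O(h^{-7/4}).$$

For $A=P(O)$ we get $P_i(P(O))=P(O)+O(h^{-7/4})$. The two statements give $\|P(O)-P_i(O)\|=O(h^{-7/4})$. The excluded events have probability $O(h^{-5/4})$, so $\Delta_r\le Ch^{-5/4}$. This proves Theorem 3(b).

*The random-bond chain is localized.* Reference [4] treats open chains

$$\hat H=\sum_x\hat h_xZ_x+\sum_I\gamma^{|I|}\xi_IW_I.$$

The $\hat h_x$ and $\xi_I$ are independent and uniform on $[0,1]$. Each $W_I$ is a fixed Hermitian operator on the interval $I$, with $\|W_I\|\le1$.

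*Limited level attraction* is the assumption that, for fixed $C_0$ and $\nu>0$, the restriction of $\hat H$ to any interval $I$ has a level spacing below $\epsilon$ with probability at most $C_0^{|I|}\epsilon^\nu$, for all $\epsilon>0$.

Under this assumption and for small $\gamma$, Theorem 1 and Corollary 1 of Ref. [4] provide a diagonalizing unitary $U$ and a random set of sites $\mathcal R$ with two properties. First, for every interval $I$,

$$\Pr\big(|I\cap\mathcal R|\ge|I|/2\big)\le\gamma^{c'|I|^\vartheta}.$$

Second, almost surely, for every $O$ supported in $I$, each of $UOU^\dagger$ and $U^\dagger OU$ is a sum of operators $O_L$ supported in intervals $L\supseteq I$, with

$$\sum_L\gamma^{-c\,|L\setminus(I\cup\mathcal R)|}\,\|O_L\|\le C\|O\|.$$

The positive constants $c,c',\vartheta,C$ do not depend on $\gamma$ or $N$.

Choose $W_I=(XX+YY+\zeta ZZ)/3$ on bonds and $W_I=0$ otherwise. Up to a uniform field, $3\gamma^{-2}\hat H$ is the model of Theorem 3(c), with $h=3/(2\gamma^2)$. The uniform field does not change the eigenvectors.

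Consider the two intervals of $k$ sites flanking $I$, where they fit in the chain. Except with probability $2\gamma^{c'k^\vartheta}$, each has at least $k/2$ sites outside $\mathcal R$. The terms $O_L$ that reach beyond them then have total norm at most $C\gamma^{ck/2}\|O\|$. For a large enough fixed $k$, both bounds are $O(h^{-3})$.

An interval of the ring that contains the missing bond is a union of two intervals of the open chain. It is handled by expanding $O$ in a bounded number of Pauli products. The model is therefore localized, and Theorem 3(c) follows from part (b). ∎

## References

1. P. W. Anderson, Phys. Rev. **109**, 1492 (1958).
2. D. M. Basko, I. L. Aleiner and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006).
3. J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).
4. W. De Roeck, A. Hannani and F. Huveneers, *A proof of many-body localization from the limited level attraction assumption*, arXiv:2612.37679.
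5. D. S. Borgnia *et al.*, *Many-body localization in one-dimensional spin chains*, arXiv:2612.43760.
6. J. Goold, C. Gogolin, S. R. Clark, J. Eisert, A. Scardicchio and A. Silva, *Total correlations of the diagonal ensemble herald the many-body localization transition*, arXiv:1504.06872.
7. F. Pietracaprina, C. Gogolin and J. Goold, arXiv:1611.02046.
8. K. Modi, T. Paterek, W. Son, V. Vedral and M. Williamson, Phys. Rev. Lett. **104**, 080501 (2010).
9. A. De Luca and A. Scardicchio, EPL **101**, 37003 (2013).
10. N. Macé, F. Alet and N. Laflorencie, Phys. Rev. Lett. **123**, 180601 (2019).
11. T. I. Vanhala, N. Järvelin and T. Ojanen, *Bounding multifractality by observables*, arXiv:2501.17649.
12. M. M. Wolf, F. Verstraete, M. B. Hastings and J. I. Cirac, Phys. Rev. Lett. **100**, 070502 (2008).
13. J. Nash, Amer. J. Math. **80**, 931 (1958).
14. A. Chandran, I. H. Kim, G. Vidal and D. A. Abanin, Phys. Rev. B **91**, 085425 (2015).
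15. L. Colmenarez, P. A. McClarty, M. Haque and D. J. Luitz, *Statistics of correlation functions in the random Heisenberg chain*, arXiv:1906.10701.
16. Z. Xi, Y. Li and H. Fan, Sci. Rep. **5**, 10922 (2015).
17. M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993); M. Aizenman and S. Warzel, *Random Operators* (American Mathematical Society, 2015), Chaps. 6 and 7.
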